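\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\per}{per}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}

\title{Counting Hamilton Cycles in Oriented Graphs of Large Semidegree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every oriented graph on $n$ vertices with minimum semidegree $cn$, where $c\ge 5/12$, has at least $(c-o(1))^n n!$ Hamilton cycles, which is best possible. This bound is false for $c$ close to the Hamiltonicity threshold $3/8$. Nevertheless, for large $n$, the exact semidegree condition of Keevash, K\"uhn and Osthus already forces $n!/3^n$ Hamilton cycles. Our results answer a question of Ferber, Krivelevich and Sudakov for all $c\ge5/12$, and determine the base of the exponential to within $0.04$ for the remaining values of $c$.
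\end{abstract}

\section{Introduction}

By Dirac's theorem \cite{Dirac}, minimum degree $n/2$ guarantees a Hamilton cycle in a graph on $n\ge3$ vertices. S\'ark\"ozy, Selkow and Szemer\'edi \cite{SSS} showed that it guarantees $\alpha^n n!$ of them, for some constant $\alpha>0$. Cuckler and Kahn \cite{CK} found the optimal constant: for $c\ge1/2$, a graph of minimum degree $cn$ has at least $(c-o(1))^n n!$ Hamilton cycles, as does a random graph of density $c$.

We study the same problem for \emph{oriented graphs}, that is, digraphs with no loops or $2$-cycles. All paths and cycles are directed. We write $h(G)$ for the number of Hamilton cycles in $G$, and $\delta^0(G)$ for its \emph{minimum semidegree}, the smallest of all its indegrees and outdegrees. Solving a problem of Thomassen, Keevash, K\"uhn and Osthus \cite{KKO} proved that for large $n$ the condition $\delta^0(G)\ge(3n-4)/8$ implies $h(G)\ge1$. This is sharp, by a construction going back to H\"aggkvist \cite{Hag}.

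A random model again suggests how large $h(G)$ should be. Fix $c\le 1/2$, and give each pair of vertices, independently, each of its two orientations with probability $c$. All semidegrees are then typically $(c+o(1))n$, and the expected number of Hamilton cycles is
\begin{equation}\label{eq:random}
(n-1)!\,c^n=(c-o(1))^n n!.
\end{equation}
Cuckler \cite{Cuckler} proved the lower bound \eqref{eq:random}, with $c=1/2$, for regular tournaments. Ferber, Krivelevich and Sudakov \cite{FKS} extended it to oriented graphs in which \emph{every} indegree and outdegree is $(c+o(1))n$, for any fixed $c>3/8$. In their concluding remarks they asked for a version without regularity, in the spirit of the Cuckler--Kahn theorem: how few Hamilton cycles can an oriented graph have if its minimum semidegree is at least $(3/8+o(1))n$? The counting results of Joos and Schrodt \cite{JS} for digraphs need semidegree above $n/2$, so they do not apply to oriented graphs.

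Our main result removes the regularity assumption for $c\ge5/12$, and gives a slightly weaker bound all the way down to the exact Hamiltonicity threshold.

\begin{theorem}\label{thm:main}
Let $n$ be sufficiently large, and let $G$ be an oriented graph on $n$ vertices with $\delta^0(G)=cn\ge(3n-4)/8$.
\begin{enumerate}
\item[(i)] If $c\ge5/12$, then $h(G)\ge(c-o(1))^n n!$.
\item[(ii)] In all cases $h(G)\ge(c-0.04)^n n!\ge n!/3^n$.
\end{enumerate}
\end{theorem}

Some loss in (ii) is necessary. In contrast with graphs, the bound \eqref{eq:random} has its own threshold, which lies strictly above the threshold for Hamiltonicity. Let $h(n,c)$ be the minimum of $h(G)$ over the oriented graphs on $n$ vertices with $\delta^0(G)\ge cn$.

\begin{theorem}\label{thm:threshold}
For $3/8<c<1/2$ the limit $f(c)=\lim_{n\to\infty}(h(n,c)/n!)^{1/n}$ exists, and $f(c)-c$ is non-decreasing. There is a constant $c^*\in[0.38,5/12]$ such that $f(c)=c$ for $c>c^*$ and $f(c)<c$ for $c<c^*$. Moreover,
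\[
0.335<\lim_{c\downarrow3/8}f(c)<0.363 .
\]
\end{theorem}

We do not determine $c^*$, or the exact value of $f(c)$ for $c<5/12$.

\section{Proof outline}

For a non-negative $n\times n$ matrix $A$ and positive vectors $a,b$, put
\[
\Phi_A(a,b)=\frac{n^{-2}\sum_{u,v}a_uA_{uv}b_v}{\left(\prod_u a_ub_u\right)^{1/n}},
\qquad \capa(A)=\inf_{a,b}\Phi_A(a,b).
\]
The \emph{capacity} $\capa(D)$ of a digraph $D$ is that of its adjacency matrix $A_D$. It is a dual form of the entropy parameter of Cuckler and Kahn \cite{CK}. The proof of Theorem~\ref{thm:main} has three steps.

The first and main step is to bound the capacity from below (Sections~\ref{sec:arcs} and~\ref{sec:cap}). The absence of $2$-cycles forces many arcs between any two large sets. We apply this to the level sets of the optimal vectors $a,b$, which lets us compare the graph with an explicit measure on a rectangle. To get the sharp bound for $c\ge5/12$, we use this comparison when $\max a\cdot\max b$ is large, and a separate argument when it is small.

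In the second step we show that a digraph with suitable expansion has $(\capa(D)+o(1))^n n!$ Hamilton cycles (Section~\ref{sec:count}). Here we use the counting scheme of Ferber, Hardiman and Mond \cite{FHM} (see also \cite{FLS}): reserve a small connecting set, split the other vertices into random layers, and concatenate matchings between consecutive layers. Our layers are far from satisfying Dirac's condition, so we pass a doubly stochastic weighting down to them instead of a degree condition.

Finally, at the exact threshold the graph need not expand. In Section~\ref{sec:extremal} we show that its arcs then essentially split into two expanding pieces, which we balance by contracting a few arcs. Section~\ref{sec:proof} combines these steps and gives the construction needed for Theorem~\ref{thm:threshold}.

Throughout, logarithms are natural, $z_+=\max\{z,0\}$, and $e_D(S,T)$ is the number of arcs $uv$ of $D$ with $u\in S$ and $v\in T$. The sets $S,T$ may overlap. A \emph{line} of a matrix is a row or a column.

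\section{Auxiliary results}

\subsection{Known tools}

\begin{lemma}[Hoeffding \cite{Hoe}]\label{lem:hoe}
Let $Z$ be the sum of $q$ terms sampled uniformly, with or without replacement, from a list of numbers in $[0,\beta]$. Then $\Pr[|Z-\mathbb EZ|\ge t]\le2\exp(-2t^2/(q\beta^2))$ for every $t>0$.
\end{lemma}

\begin{theorem}[Egorychev \cite{Ego}, Falikman \cite{Fal}; Br\'egman \cite{Bre}]\label{thm:per}
A doubly stochastic $n\times n$ matrix has permanent at least $n!/n^n\ge\ee^{-n}$. An $n\times n$ zero-one matrix with $j$ ones in every row has permanent at most $(j!)^{n/j}$.
\end{theorem}

\begin{theorem}[Sinkhorn and Knopp \cite{SK}]\label{thm:sink}
Let $A\ne0$ be a non-negative $n\times n$ matrix which has no $s\times t$ zero submatrix with $s,t\ge1$ and $s+t=n$. Then $(a_uA_{uv}b_v)$ is doubly stochastic for some positive vectors $a,b$.
\end{theorem}

If all line sums of $(a_uA_{uv}b_v)$ are equal, then $\capa(A)=\Phi_A(a,b)$, by the weighted AM--GM inequality. In particular, a matrix whose line sums all equal $rn$ has capacity $r$. It is also clear from the definition that $\capa(A+A')\ge\capa(A)+\capa(A')$.

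\begin{theorem}[Keevash, K\"uhn and Osthus \cite{KKO}]\label{thm:kko}
For large $n$, every oriented graph $G$ on $n$ vertices with $\delta^0(G)\ge(3n-4)/8$ has a Hamilton cycle.
\end{theorem}

A digraph on $M$ vertices is a \emph{robust $(\nu,\tau)$-outexpander} if, for every vertex set $Z$ with $\tau M<|Z|<(1-\tau)M$, at least $|Z|+\nu M$ vertices have at least $\nu M$ inneighbours in $Z$.

\begin{theorem}[K\"uhn, Osthus and Treglown \cite{KOT}]\label{thm:kot}
For every $\eta>0$ there is $\tau_0\in(0,1)$ such that the following holds for every $0<\nu\le\tau_0$ and all sufficiently large $M$. Every robust $(\nu,\tau_0)$-outexpander on $M$ vertices with minimum semidegree at least $\eta M$ has a Hamilton cycle.
\end{theorem}

\subsection{The number of arcs between two sets}\label{sec:arcs}

Call a non-negative $n\times n$ matrix $A$ \emph{oriented} if $A_{uv}+A_{vu}\le1$ for all $u,v$, including $u=v$. Let $\delta(A)$ be its smallest line sum divided by $n$.

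It is convenient to rescale. Divide $\Omega=[0,N]$ into $n$ equal intervals, and let $W$ be the step function on $\Omega^2$ with values $A_{uv}$. For measurable $S,T\subseteq\Omega$ we denote their measures by $s,t$, and put $w(S,T)=\int_{S\times T}W$. If $\delta(A)\ge c$, then all degrees $d^+(u)=\int W(u,v)\,dv$ and $d^-(v)=\int W(u,v)\,du$ lie between $d=cN$ and $N-d$.

The next lemma is a quantitative form of the degree counting behind the constant $3/8$ (compare \cite{Hag,KKO}). By transposing $A$, every bound in this subsection also holds for $w(T,S)$.

\begin{lemma}\label{lem:arcs}
Let $A$ be oriented with $\delta(A)\ge d/N$. Put $\bar t=N-t$ and $k=2t-N$, and let $p$ and $q$ be the measures of $S\setminus T$ and $S\cap T$. Then
\begin{equation}\label{eq:basic}
w(S,T)\ge s(d-\bar t)+\tfrac12p^2+\tfrac12q(q-k)_+ .
\end{equation}
Consequently, for every $\lambda\ge0$,
\begin{align}
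w(S,T)&\ge s(d-\bar t+\lambda)-\tfrac12\lambda^2-\tfrac18(k+2\lambda)^2,\label{eq:lin1}\\
w(S,T)&\ge s(d-\bar t+\lambda)-\tfrac12\lambda^2-\lambda k\qquad\text{if }2\lambda\le k.\label{eq:lin2}
\end{align}
\end{lemma}

\begin{proof}
Let $P=S\setminus T$ and $B=S\cap T$. As $w(P,P)\le p^2/2$, we have $w(P,\Omega\setminus T)\le p\bar t-p^2/2$, so $w(P,T)\ge p(d-\bar t)+p^2/2$. Clearly $w(B,T)\ge q(d-\bar t)$. Adding up the indegrees and outdegrees over $B$ gives $2dq\le2w(B,B)+q(N-q)$, and therefore also
\[
w(B,T)\ge w(B,B)\ge q(d-\bar t)+\tfrac12q(q-k).
\]
This proves \eqref{eq:basic}. For the other two bounds, use $s=p+q$ and $\lambda p-p^2/2\le\lambda^2/2$. The quantity $\lambda q-q(q-k)_+/2$ is always at most $(k+2\lambda)^2/8$, and if $2\lambda\le k$ then it is largest at $q=k$.
\end{proof}

\begin{corollary}
Let $N=1$, and let $A$ be oriented with $\delta(A)\ge3/8+\gamma$, where $\gamma\ge0$. Then
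\begin{align}
w(S,T)&\ge\tfrac18(s+t-1)&&\text{if }\tfrac12\le t\le\tfrac34,\label{eq:over}\\
w(S,T)&\ge\gamma s+\tfrac1{32}\min\{s,\tfrac12-s\}&&\text{if }s\le\tfrac12\text{ and }t=1-s.\label{eq:hall}
\end{align}
\end{corollary}

\begin{proof}
For $\bar t\ge1/4$, inequality \eqref{eq:lin1} with $\lambda=\bar t-1/4$ reads
\[
w(S,T)\ge\gamma s+\tfrac18(s-\bar t)+\tfrac12(\bar t-\tfrac14)(\tfrac12-\bar t).
\]
This gives \eqref{eq:over}, and \eqref{eq:hall} for $s\ge5/16$. For $s=\bar t\le5/16$, \eqref{eq:basic} gives $w(S,T)\ge\gamma s+s/16$.
\end{proof}

\subsection{The capacity of an oriented matrix}\label{sec:cap}

We first show that a bound for one value of $\delta(A)$ gives a bound for all larger values. For $3/8\le c\le1/2$ let
\[
g(c)=\inf\{\capa(A): A\text{ is oriented, of any order, and }\delta(A)\ge c\}.
\]
The matrix with all entries equal to $c$ shows that $g(c)\le c$.

\begin{lemma}\label{lem:mono}
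The function $g(c)-c$ is non-decreasing.
\end{lemma}

\begin{proof}
Let $A$ be oriented with $\delta(A)\ge c>c'\ge3/8$. By compactness there is a largest $r\le c-c'$ for which some matrix $A'$ with $0\le A'\le A$ has all line sums equal to $rn$. If $r<c-c'$, then $\delta(A-A')>3/8$. By \eqref{eq:hall} and Hall's theorem the support of $A-A'$ then contains a permutation matrix, so $r$ can be increased. Hence $r=c-c'$, and $\capa(A)\ge\capa(A-A')+\capa(A')\ge g(c')+c-c'$.
\end{proof}

We shall bound $g(3/8)$ and $g(5/12)$ in a common setting. Let $\delta(A)\ge c=d/N$ and $\delta(A)>3/8$. By \eqref{eq:hall} and Theorem~\ref{thm:sink}, there are positive step functions $a,b$ on $\Omega$ such that
\begin{equation}\label{eq:scale}
a(u)\int W(u,v)b(v)\,dv=d,\qquad b(v)\int W(u,v)a(u)\,du=d
\end{equation}
for all $u$ and $v$, respectively. Thus
\[
\capa(A)=c\,\ee^{-H/N},\qquad\text{where } H=\int_\Omega\log a+\int_\Omega\log b.
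\]
Let $a^*,b^*$ be the non-increasing rearrangements of $a,b$.

Call a measure $\mu$ on $[0,\sigma]\times[0,N]$ \emph{admissible} if $\mu([0,s]\times[0,t])$ is at most both $w(S,T)$ and $w(T,S)$, for all sets $S,T$ of measures $s\le\sigma$ and $t$. Such a measure satisfies
\begin{equation}\label{eq:compare}
\int a^*(s)b^*(t)\,d\mu\le d\sigma\qquad\text{and}\qquad\int b^*(s)a^*(t)\,d\mu\le d\sigma.
\end{equation}
Indeed, let $S_0$ be a set of measure $\sigma$ on which $a$ takes its largest values. Write $a\mathbf 1_{S_0}$ and $b$ as non-negative combinations of the indicators of their upper level sets, and apply admissibility to each pair of level sets. This bounds the first integral by $\int_{S_0\times\Omega}W(u,v)a(u)b(v)$, which equals $d\sigma$ by \eqref{eq:scale}. The second inequality is symmetric.

\begin{lemma}\label{lem:38}
We have $g(3/8)>0.3359$.
\end{lemma}

\begin{proof}
We may assume $\delta(A)>3/8$: mix $A$ with a small multiple of the matrix with all entries $1/2$, and note that $\Phi_A(a,b)$ is continuous in $A$ for fixed $a,b$. Take $N=8$, $d=3$ and $\sigma=4$. Define measures $\mu$ and $\pi$ by the following table, where $\pi$ is uniform on each of the four pieces.
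\[
\begin{array}{l|l|c|c}
\text{piece}&\mu&\text{mass of }\pi&3\,d\pi/d\mu\\\hline
{[0,5/2]\times[6,8]}&\text{density }1&3/2&9/10\\
{[5/2,4]\times[6,8]}&\text{density }1&1/2&1/2\\
{[0,5/2]\times[5,6]}&\text{density }\tfrac25(3t-14)&1&3/(3t-14)\\
\text{segment from }(5/2,5)\text{ to }(4,4)&\text{uniform, of mass }3/2&1&2
\end{array}
\]
We check that $\mu$ is admissible. Write $F=\mu([0,s]\times[0,t])$ and $y=6-t$.
\begin{itemize}
\item If $t\le4$, then $F=0$. If $t\ge6$, then $F=s(t-5)$, and \eqref{eq:basic} applies.
\item If $4\le t\le5$, then $F=(s-1-\frac32y)_+\le(s-2-\frac12y^2)_+$. Apply \eqref{eq:lin1} with $\lambda=y$.
\item If $5\le t\le6$ and $s\ge5/2$, then $F=s-4y+\frac32y^2$. Apply \eqref{eq:lin2} with $\lambda=y$.
\item If $5\le t\le6$ and $s\le5/2$, then $F=s\bigl(1-\frac25(4y-\frac32y^2)\bigr)\le s(1-y)$, and \eqref{eq:basic} applies.
\end{itemize}

The marginals of $\pi$ are Lebesgue measure on $[0,4]$ and on $[4,8]$. Integrate the inequality $\log z\le z-1$ against $\pi$, with $z=a^*(s)b^*(t)/(3\,d\pi/d\mu)$. Since $\int a^*b^*\,d\mu\le12$, we get
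\begin{align*}
\int_0^4\log a^*+\int_4^8\log b^*&\le\int\log\Bigl(3\frac{d\pi}{d\mu}\Bigr)d\pi\\
&=\tfrac32\log\tfrac9{10}+\tfrac12\log\tfrac12+\bigl(1+\log3-\tfrac43\log4\bigr)+\log2<0.44.
\end{align*}
Adding the same bound with $a$ and $b$ exchanged gives $H<0.88$. Hence $\capa(A)\ge\frac38\ee^{-0.11}>0.3359$.
\end{proof}

\begin{lemma}\label{lem:512}
We have $g(5/12)=5/12$.
\end{lemma}

\begin{proof}
Take $N=60$ and $d=25$. We must show that $H\le0$. Put $\rho=\max a\cdot\max b$.

\medskip\noindent\emph{Case 1: $\rho\le\ee$.}
Write $x(u,v)=a(u)b(v)$. By \eqref{eq:scale},
\[
\iint Wx\log x=25H,\qquad \eta:=\iint W(1-x)=\int(d^+-25)=\int(d^--25)\ge0 .
\]
For $0<x\le\ee$ we have $x\log x-x+1\le\frac1{\ee-1}(x-1)\log x$. Indeed, for $x=\ee^z$ the ratio of the left side to $(x-1)\log x$ is $1/(1-\ee^{-z})-1/z$. This function extends continuously to $0$, has derivative $z^{-2}-(2\sinh(z/2))^{-2}>0$, and equals $1/(\ee-1)$ at $z=1$. Using \eqref{eq:scale} again, we obtain
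\begin{align*}
(\ee-1)(25H+\eta)&\le\iint W(x-1)\log x\\
&=\int(d^+-25)\log\frac1a+\int(d^--25)\log\frac1b\le\eta\log\frac1{\min a\cdot\min b}.
\end{align*}
All degrees are at most $35$, so \eqref{eq:scale} gives $\min a\cdot\max b\ge5/7$ and $\min b\cdot\max a\ge5/7$. The last logarithm is therefore at most $1+2\log(7/5)<\ee-1$. Hence $H\le0$.

\medskip\noindent\emph{Case 2: $\rho>\ee$.}
We use the following consequence of Lemma~\ref{lem:arcs}.

\begin{claim}
If $s,t\le47$, then $w(S,T)\ge12(s+t-54)$.
\end{claim}

\begin{proof}
By symmetry we may assume $s\le t$, and then that $t\ge27$. For $t\le31$ take $\lambda=44-t\in[13,17]$ in \eqref{eq:lin1}. This gives
\[
w(S,T)\ge9s-98-\tfrac12\lambda^2\ge12s-3t-98-\tfrac12\lambda^2,
\]
which suffices because $\frac12\lambda^2-15\lambda+110\le0$ on $[13,17]$.

For $t\ge31$ take $\lambda=47-t\in[0,16]$, so that the desired bound is $12s-84-12\lambda$. If $\lambda\ge8$, it follows from \eqref{eq:lin1}, since $\frac12\lambda^2+\frac{289}2\le84+12\lambda$ on $[8,16]$. If $\lambda\le8$, then $k=34-2\lambda\ge2\lambda$, and it follows from \eqref{eq:lin2}, since $34\lambda-\frac32\lambda^2\le84+12\lambda$ for all $\lambda$.
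\end{proof}

Take $\sigma=35$. Let $\mu$ consist of mass $300$ spread uniformly on the segment from $(10,44)$ to $(35,19)$, mass $250$ spread uniformly on $[0,10]\times[44,60]$, and mass $325$ spread uniformly on $[10,35]\times[44,60]$. For $t\le44$ we have $\mu([0,s]\times[0,t])=12(s+t-54)_+$. For $44\le t\le60$ this quantity is affine in $t$, with end values $12(s-10)_+\le9s$ and $25s$, so it is at most $s(t-35)$. By the claim and \eqref{eq:basic}, $\mu$ is admissible.

Cut $[0,60]$ at $10,19,27,35,44$ into intervals $I_1,\dots,I_6$, and let $r_i$ be the geometric mean of $\sqrt{a^*b^*}$ on $I_i$. Apply Jensen's inequality to each of the resulting pieces of $\mu$. Then average the two inequalities in \eqref{eq:compare} and use AM--GM. The result is
\begin{equation}\label{eq:six}
250r_1r_6+117r_2r_6+104r_3r_6+104r_4r_6+108r_2r_5+192r_3r_4\le875.
\end{equation}
Next, consider \eqref{eq:scale} at a point where $a$ is largest. Since $W\le1$ and $d^+\ge25$, it gives $\max a\cdot\int_{35}^{60}b^*\le25$. Treating this inequality and its symmetric version in the same way, we get
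\begin{equation}\label{eq:two}
9\sqrt\rho\,r_5+16\sqrt\rho\,r_6\le25.
\end{equation}

Suppose that $\sum_jc_jz_j\le C$, and that $\omega_j$ are weights with sum $\omega$, all quantities being positive. Then weighted AM--GM gives $\sum_j\omega_j\log z_j\le\sum_j\omega_j\log\frac{C\omega_j}{\omega c_j}$. Apply this to \eqref{eq:six} with weights $9,4,3,3,6,13$. The right side is
\[
38\log\tfrac{875}{38}+9\log\tfrac9{250}+4\log\tfrac4{117}+6\log\tfrac3{104}+6\log\tfrac6{108}+13\log\tfrac{13}{192}<2.16 .
\]
For \eqref{eq:two} with weights $12,13$, the right side is $12\log\frac43+13\log\frac{13}{16}<0.76$. Writing $l_i=\log r_i$ and adding the two inequalities, we find that
\[
9l_1+10l_2+16l_3+16l_4+18l_5+32l_6+\tfrac{25}2\log\rho<2.92 .
\]
Finally, $l_1,l_2\le\frac12\log\rho$, and so
\[
H=20l_1+18l_2+16l_3+16l_4+18l_5+32l_6<2.92-3\log\rho<0.\qedhere
\]
\end{proof}

Together, Lemmas~\ref{lem:mono}, \ref{lem:38} and~\ref{lem:512} give the bound that we need.

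\begin{corollary}\label{cor:cap}
We have $g(c)\ge c-0.0391$ for $3/8\le c\le1/2$, and $g(c)=c$ for $5/12\le c\le1/2$.
\end{corollary}

\subsection{Counting Hamilton cycles in good digraphs}\label{sec:count}

In this subsection digraphs have no loops but may have $2$-cycles. The constant $\eps\in(0,1)$ is fixed, $n$ is large, and all error terms depend only on $\eps$ and $n$.

\begin{definition}
Let $D$ be a digraph on a set $V$ of $n$ vertices. A pair $(X,Y)$ of subsets of $V$ is \emph{$\eps$-expanding} if $|X|=|Y|\ge n/3$ and
\[
e_D(S,T)\ge\eps n\min\{|S|,|T|\}
\]
for all $S\subseteq X$ and $T\subseteq Y$ with $|S|+|T|\ge|X|-\eps n$. We call $D$ \emph{$\eps$-good} if one of the following holds:
\begin{enumerate}
\item[(a)] the pair $(X_1,Y_1)=(V,V)$ is $\eps$-expanding;
\item[(b)] there are partitions $V=X_1\cup X_2=Y_1\cup Y_2$ such that both pairs $(X_i,Y_i)$ are $\eps$-expanding, every arc lies in $X_1\times Y_1$ or $X_2\times Y_2$, and $|X_1\setminus Y_1|\ge\eps n$.
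\end{enumerate}
We refer to the pairs $(X_i,Y_i)$ as \emph{blocks}. Note that $\delta^0(D)\ge\eps n$ in both cases.
\end{definition}

We first show that the optimal vectors of a good digraph are bounded. Weightings with bounded entries play a similar role in \cite{CK,JS}.

\begin{lemma}\label{lem:bounded}
There is $K=K(\eps)$ such that every $\eps$-good digraph $D$ has vectors $a,b\in[1/K,K]^V$ for which $x_{uv}=a_u(A_D)_{uv}b_v/n$ is doubly stochastic. Moreover, $\capa(D)^n=1/\prod_ua_ub_u$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:sink} to each block. Fix a block, and order its weights as $a_1\ge\dots\ge a_M$ and $b_1\ge\dots\ge b_M$, normalised so that $a_1=b_1$. Put $k=\lfloor\eps n/2\rfloor$.

If $i+j\ge M-2k$, then the first $i$ rows and first $j$ columns span at least $\eps n\min\{i,j\}$ arcs, of total weight at most $\min\{i,j\}$. Hence $a_ib_j\le1/\eps$. If $i+j\le M-k$, then rows $i,\dots,M$ and columns $j,\dots,M$ span weight at least $k$. Hence $a_ib_j\ge k/n\ge\eps/3$.

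Taking $j=M-2k-i$, we get $a_i\le3\eps^{-2}a_{i+k}$ whenever $i<M-2k$. Starting from $i=1$, after at most $3/\eps$ such steps we reach an index $i\ge M-2k$, for which $a_ib_1\le1/\eps$. Thus $a_1=b_1\le K$ for some $K=K(\eps)$. As the line sums are $1$, all weights are at least $1/K$. The last assertion follows from $\capa(D)=\Phi_{A_D}(a,b)$.
\end{proof}

Fix an $\eps$-good digraph $D$, with $a,b,x$ as above. Write $x(u,Z)=\sum_{v\in Z}x_{uv}$ and $x(Z,u)=\sum_{v\in Z}x_{vu}$. Put $m=\lfloor\sqrt n\rfloor$, and choose an integer $r\in[n^{0.9},2n^{0.9}]$ such that $n-r=\ell m$ for an integer $\ell$. Given $R\subseteq V$, a \emph{path system} is a set of at most $n^{0.85}$ vertex-disjoint paths, possibly single vertices, whose vertex sets partition $V\setminus R$.

\begin{lemma}\label{lem:connect}
There is a set $R\subseteq V$ of size $r$ such that
\begin{enumerate}
\item[(i)] $x(u,R)$ and $x(R,u)$ differ from $r/n$ by at most $n^{-1/3}$, for every $u\in V$;
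\item[(ii)] every path system equals $C-R$ for some Hamilton cycle $C$ of $D$.
\end{enumerate}
\end{lemma}

The point is that a random set inherits expansion; see DeBiasio \cite{DeB} for results of this kind. We give a direct sampling argument in the style of \cite{GGR}.

\begin{proof}
Take $\tau_0$ from Theorem~\ref{thm:kot} with $\eta=\eps/4$. Put $\tau=\tau_0/8$, $\theta=\eps\tau/10$ and $\nu=\tau\theta^2/2$. For each block $(X,Y)$ and each sequence $U$ of $\lceil\log^2n\rceil$ vertices, define
\begin{align*}
T_U&=\{v\in Y:\text{at most a $\theta^2$-fraction of the terms of $U$ are inneighbours of }v\},\\
S_U&=\{u\in X:|N^+(u)\cap T_U|\le\theta n\}.
\end{align*}
Consider all sets of the forms $X_i$, $Y_i$, $X_1\setminus Y_1$, $N^\pm(u)$, $S_U$, $T_U$ and $N^+(u)\cap T_U$. There are $\exp(O(\log^3n))$ of them. By Lemma~\ref{lem:hoe}, with high probability a random $r$-set $R$ satisfies (i), and also $\bigl||Z\cap R|/r-|Z|/n\bigr|\le n^{-1/3}$ for each of these sets $Z$. Fix such an $R$.

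\begin{claim}
Let $(X,Y)$ be a block. Suppose that $S\subseteq X\cap R$ and $T\subseteq Y\cap R$ satisfy $|S|,|T|\ge\tau r$ and $|S|+|T|\ge|X\cap R|-\nu r$. Then some vertex of $T$ has at least $\nu r$ inneighbours in $S$.
\end{claim}

\begin{proof}
Suppose not. By Lemma~\ref{lem:hoe} we can sample $U$ from $S$ so that, for every $v\in V$, the proportions of inneighbours of $v$ in $U$ and in $S$ differ by at most $\theta^2/2$. Then $T\subseteq T_U$ and $e_D(S,T_U\cap R)\le2\theta^2r^2$. Each vertex of $S\setminus S_U$ has at least $\theta r/2$ outneighbours in $T_U\cap R$, so $|S\setminus S_U|\le4\theta r$. By the choice of $R$, it follows that $|S_U|,|T_U|\ge\tau n/2$ and $|S_U|+|T_U|\ge|X|-\eps n$. Expansion now gives $e_D(S_U,T_U)\ge\eps\tau n^2/2>\theta n^2$, contrary to the definition of $S_U$.
\end{proof}

Given a path system, replace each path by one vertex, with the inneighbours in $R$ of its first vertex and the outneighbours in $R$ of its last vertex. Call the resulting digraph $D'$. Let $X_i'$ consist of $X_i\cap R$ and the paths ending in $X_i$, and let $Y_i'$ consist of $Y_i\cap R$ and the paths starting in $Y_i$. Every contracted arc lies in a block, so $|X_i'|=|Y_i'|$. Denote this size by $M$, and note that $r/4\le M\le2r$.

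For a bijection $\phi\colon Y_i'\to X_i'$, let $D_\phi$ be the digraph on $X_i'$ with an arc $u\phi(v)$ for each arc $uv$ of $D'$ in $X_i'\times Y_i'$, omitting loops. We show that $D_\phi$ is Hamiltonian. Its semidegrees are at least $\eps r/2\ge\eta M$. Let $Z\subseteq X_i'$ with $\tau_0M<|Z|<(1-\tau_0)M$, so that $|Z|$ and $M-|Z|$ exceed $2\tau r$. Apply the claim to $S=Z\cap R$ and the set $T$ of vertices of $Y_i\cap R$ with fewer than $\nu r$ inneighbours in $S$. It shows that
\[
|(Y_i\cap R)\setminus T|\ge\min\{M-\tau r,\ |Z|+\nu r\}-o(r)\ge|Z|+\nu r/2.
\]
Thus $D_\phi$ is a robust $(\nu/4,\tau_0)$-outexpander, and Theorem~\ref{thm:kot} applies.

If there is one block, taking $\phi$ to be the identity shows that $D'$ is Hamiltonian. If there are two, first choose $\phi\colon Y_1'\to X_1'$ fixing $X_1'\cap Y_1'$ pointwise. A Hamilton cycle of $D_\phi$ gives a set $E_1$ of arcs of $D'$ which matches $X_1'$ to $Y_1'$. A cycle in $E_1$ would be a subcycle of this Hamilton cycle avoiding the non-empty set $X_1'\setminus Y_1'$, which is impossible. Hence $E_1$ partitions $D'$ into paths, whose first vertices form $Y_2'$ and whose last vertices form $X_2'$. Now let $\psi\colon Y_2'\to X_2'$ send the first vertex of each of these paths to its last vertex. A Hamilton cycle of $D_\psi$ completes $E_1$ to a Hamilton cycle of $D'$. In both cases, undoing the contraction proves (ii).
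\end{proof}

\begin{lemma}\label{lem:paths}
For this set $R$ there are at least $\ee^{-o(n)}\capa(D)^nn!$ path systems.
\end{lemma}

\begin{proof}
Put $\xi=n^{-1/5}$ and $k=\lceil2\xi m\rceil$. Consider the ordered partitions of $V\setminus R$ into layers $V_1,\dots,V_\ell$ of size $m$. By Lemmas~\ref{lem:connect}(i) and~\ref{lem:hoe}, for at least half of them all the numbers $x(u,V_i)$ and $x(V_i,u)$ lie between $(1-\xi)m/n$ and $(1+\xi)m/n$. Fix such a partition and an index $i<\ell$.

Let $B$ be the restriction of $\lambda(n/m)x$ to $V_i\times V_{i+1}$, where $\lambda$ is chosen so that the entries of $B$ add up to $m-k$. Then $\lambda\le(1-2\xi)/(1-\xi)\le1/(1+\xi)$, so every line sum of $B$ is at most $1$. We border $B$ by a standard device (compare \cite{Fri}). Add $k$ new columns and share the deficit of each row equally among them. Add $k$ new rows in the same way, and put zeros in the new corner. The resulting matrix is doubly stochastic, so its permanent is at least $\ee^{-m-k}$.

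Each non-zero term of this permanent consists of a matching of $m-k$ arcs from $V_i$ to $V_{i+1}$ and $2k$ new entries, each at most $1/k$. A given matching occurs in at most $(k!)^2\le k^{2k}$ terms, and the product of its entries is at most $m^{k-m}K^{2k}\prod_{u\in V_i}a_u\prod_{v\in V_{i+1}}b_v$. So the number of these matchings is at least
\[
\frac{(m/\ee)^m(\ee mK^2)^{-k}}{\prod_{u\in V_i}a_u\prod_{v\in V_{i+1}}b_v}.
\]

Choosing one matching for each $i<\ell$ gives a path system with $m+(\ell-1)k=O(n^{0.8})$ paths. By Lemma~\ref{lem:bounded}, our partition therefore gives at least $\ee^{-o(n)}(m!)^\ell\capa(D)^n$ path systems. There are at least $(n-r)!/(2(m!)^\ell)$ suitable partitions, and $(n-r)!=\ee^{-o(n)}n!$. Finally, the partition is determined by the path system together with the layers of the first vertices of its paths. So each path system is counted at most $\ell^{O(n^{0.8})}=\ee^{o(n)}$ times.
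\end{proof}

\begin{corollary}\label{cor:count}
Every $\eps$-good digraph $D$ on $n$ vertices satisfies $h(D)=\ee^{o(n)}\capa(D)^nn!$.
\end{corollary}

\begin{proof}
The lower bound follows from Lemmas~\ref{lem:connect} and~\ref{lem:paths}. For the upper bound, note that $h(D)\le\per(A_D)=\per(x)\,(n\capa(D))^n$. We estimate $\per(x)$ by a well-known consequence of Br\'egman's bound. Put $j=\lfloor n/K^2\rfloor$. The entries of $x$ are at most $1/j$, so each row is a convex combination of vectors with $j$ entries $1/j$ and all other entries $0$. By multilinearity and Theorem~\ref{thm:per}, $\per(x)\le(j!)^{n/j}j^{-n}=\ee^{-n+o(n)}$.
\end{proof}

\subsection{Oriented graphs at the exact threshold}\label{sec:extremal}

Suppose that $(V,V)$ is not $\eps$-expanding in an oriented graph $G$. Then, after possibly reversing all arcs, there are sets $S,T$ with
\begin{equation}\label{eq:sparse}
1\le|S|\le n/2,\qquad|T|=n-|S|,\qquad e_G(S,T)\le3\eps n|S|.
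\end{equation}
To see this, take a pair with $|S|\le|T|$ which violates the definition. If $|S|>n/2$, shrink $S$ to size $\lfloor n/2\rfloor$. Then resize $T$, which requires adding at most $\eps n$ vertices. Comparing \eqref{eq:sparse} with \eqref{eq:hall}, we see that for $\gamma>0$,
\begin{equation}\label{eq:good}
\delta^0(G)\ge(3/8+\gamma)n\quad\text{implies that $G$ is $(\gamma/4)$-good.}
\end{equation}

At the exact threshold we work with $A=A_G+\frac12I$. This matrix is oriented, and $\delta^0(G)\ge(3n-4)/8$ is equivalent to $\delta(A)\ge3/8$. As in \cite{KKO}, we balance a nearly extremal graph by contracting paths. Here we must also count the ways of doing so.

\begin{lemma}\label{lem:exact}
Let $G$ be an oriented graph on $n$ vertices with $\delta^0(G)\ge(3n-4)/8$, and let $A=A_G+\frac12I$. Then $h(G)\ge(\capa(A)-o(1))^nn!$.
\end{lemma}

\begin{proof}
It suffices to prove the bound along a subsequence of any given sequence of such graphs with $n\to\infty$. Suppose first that, for some fixed $\eps$, the pair $(V,V)$ is $\eps$-expanding infinitely often. The bounded vectors of Lemma~\ref{lem:bounded} then show that $\capa(A)\le\capa(G)+o(1)$, and Corollary~\ref{cor:count} applies.

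We may therefore assume that \eqref{eq:sparse} holds with $\eps=o(1)$. Apply Section~\ref{sec:arcs} to $A$ with $N=1$, so that $n^2w(S,T)=e_G(S,T)+|S\cap T|/2$. By \eqref{eq:hall}, $|S|=n/2-o(n)$. By \eqref{eq:basic}, $|S\setminus T|^2\le(1/8+o(1))n^2$, and so $|S\cap T|\ge n/8$.

\medskip\noindent\emph{Finding the blocks.}
Put $X_1=S$, $X_2=V\setminus S$, $Y_1=V\setminus T$ and $Y_2=T$. We claim that all $S'\subseteq X_i$ and $T'\subseteq Y_i$, of sizes $s'n$ and $t'n$, satisfy
\begin{equation}\label{eq:block}
e_G(S',T')/n^2\ge\tfrac1{64}\min\{s',t'\}-(\tfrac12-s'-t')_+-o(1).
\end{equation}
Suppose first that $|S'|+|T'|=|X_i|$. Apply \eqref{eq:hall} to $(S',T\cup T')$ if $i=1$, and its transposed form to $(S\cup S',T')$ if $i=2$. As $e_G(S,T)=o(n^2)$, we get the lower bound $\frac1{32}\min\{s',t'\}-o(1)$. (If $i=2$ and $t'>1/2$, then $s'=o(1)$ and this bound is trivial.) In general, enlarge or shrink the sets until $|S'|+|T'|=|X_i|$. Enlarging adds at most $(\frac12-s'-t'+o(1))n^2$ arcs, and when shrinking we can keep both sizes at least $(\frac12\min\{s',t'\}-o(1))n$. This proves \eqref{eq:block}. The inequality remains true if the four sets are changed by $o(n)$ vertices.

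By \eqref{eq:block} with $T'=Y_i$, only $o(n)$ vertices of $X_i$ have fewer than $n/100$ outneighbours in $Y_i$. Move them to $X_{3-i}$. At the same time, move to $Y_{3-i}$ the $o(n)$ vertices of $Y_i$ with fewer than $n/100$ inneighbours in $X_i$. Now every vertex has at least $n/100-o(n)$ outneighbours and inneighbours in the relevant blocks.

\medskip\noindent\emph{Balancing the blocks.}
Choose $(X,Y)\in\{(X_1,Y_2),(X_2,Y_1)\}$ such that $j=|X|+|Y|-n\ge0$, and note that $j=o(n)$. Suppose that $j>0$ and some vertex of $X$ has at least $n/100$ outneighbours in $Y$, or some vertex of $Y$ has at least $n/100$ inneighbours in $X$. Move that vertex to the other class of the corresponding partition, which decreases $j$ by one, and repeat while this is possible. There are $o(n)$ moves, so the degree bound above still holds.

Call a set $F$ of $j$ arcs from $X$ to $Y$ \emph{balancing} if it forms vertex-disjoint paths. We claim that there are at least $\ee^{-o(n)}n^j$ balancing sets. If $j\le\sqrt n$, one such set is enough. It exists because $G$ has a Hamilton cycle by Theorem~\ref{thm:kko}, and this cycle has at least $|X|-(n-|Y|)=j$ arcs from $X$ to $Y$.

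If $j>\sqrt n$, then \eqref{eq:over} or its transposed form gives $e_G(X,Y)\ge jn/8-n/2$. Since no further move is possible, each vertex lies in fewer than $n/50$ of these arcs. We can therefore choose $j$ disjoint arcs one at a time, with at least $jn/8-n/2-jn/25\ge jn/20$ options at each step. This gives at least $(jn/20)^j/j!\ge(n/20)^j$ balancing sets, as claimed.

\medskip\noindent\emph{Counting the cycles.}
Given a balancing set $F$, contract each of its paths. The new vertex takes its inneighbours and its class $Y_i$ from the first vertex of the path, and its outneighbours and its class $X_i$ from the last. Delete all loops and all arcs outside the two blocks, and call the result $D_F$. Each of $X$, $Y$ and $V$ has lost $j$ vertices, so both blocks now have sides of equal size.

The digraph $D_F$ is $10^{-5}$-good. Indeed, let $S',T'$ be sets as in the definition of an expanding pair. If the smaller one has at most $n/200$ vertices, then each of its vertices has at least $(\frac1{100}-\frac1{200}-10^{-5}-o(1))n$ neighbours, in the relevant direction, in the other. Otherwise \eqref{eq:block} gives at least $10^{-5}n^2$ arcs. Also $|X_1\setminus Y_1|\ge n/8-o(n)$.

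We next show that $\capa(D_F)\ge\capa(A)-o(1)$. Take the vectors of Lemma~\ref{lem:bounded} for $D_F$. Transfer them to $G$, placing the $a$-value of a contracted path on its last vertex and the $b$-value on its first vertex, and set all undefined values to $1$. For a fixed $\lambda>1$, divide $a$ by $\lambda$ on $X_2$ and multiply $b$ by $\lambda$ on $Y_2$. This does not change the products $a_ub_v$ inside the blocks, and it changes $\prod_ua_ub_u$ by a factor $\ee^{o(n)}$. The products on $X_2\times Y_1$ are now at most $K^2/\lambda$, and $X_1\times Y_2$ contains only $o(n^2)$ arcs. Hence $\capa(A)\le\capa(D_F)+K^4/\lambda+o(1)$, and we may let $\lambda\to\infty$.

Every Hamilton cycle of $D_F$ gives a Hamilton cycle of $G$ whose arcs outside the blocks are exactly those of $F$. So different sets $F$ give different cycles, and Corollary~\ref{cor:count} yields
\[
h(G)\ge\ee^{-o(n)}n^j\,(\capa(A)-o(1))^{n-j}(n-j)!\ge(\capa(A)-o(1))^nn!.\qedhere
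\]
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:threshold}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The matrix $A=A_G+\frac12I$ is oriented, with $\delta(A)\ge\max\{c,3/8\}$. By Corollary~\ref{cor:cap}, its capacity is at least $c-0.0391$, and at least $c$ if $c\ge5/12$. Both statements now follow from Lemma~\ref{lem:exact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
We first show that the limit exists and equals $g(c)$. The lower bound is Lemma~\ref{lem:exact}. For the upper bound, fix $\theta>0$, and choose an oriented matrix $A$ with $\delta(A)\ge c$ and vectors $a,b$ with $\Phi_A(a,b)<g(c)+\theta$. Since $c<1/2$, mixing $A$ slightly with the matrix with all entries $1/2$ lets us assume $\delta(A)>c$.

Split $n$ vertices into almost equal classes, indexed by the rows of $A$. For each pair of vertices $u,v$, in classes $i,j$, independently place the arc $uv$ with probability $A_{ij}$, the arc $vu$ with probability $A_{ji}$, and otherwise no arc. By Chernoff's bound, with high probability the resulting oriented graph $G$ has $\delta^0(G)\ge cn$ and $\capa(G)\le\Phi_A(a,b)+o(1)$. By \eqref{eq:good} and Corollary~\ref{cor:count}, $h(G)\le(g(c)+\theta+o(1))^nn!$. Thus $f=g$ on $(3/8,1/2)$.

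In view of Lemma~\ref{lem:mono}, Corollary~\ref{cor:cap} and the bound $g(c)\le c$, it remains to show that $g(0.38)<0.38$ and $\lim_{c\downarrow3/8}g(c)<0.363$. We use a variant of H\"aggkvist's construction \cite{Hag} in which one class is split in two; a similar split appears in \cite[Section~4]{KOT}.

For rational $c\in[3/8,3/7]$, take classes $P,Q,B,D_1,D_2$ of relative sizes $\frac{2c}3,\frac{2c}3,1-2c,\frac c3,\frac c3$. Let $A$ be $1/2$ on $P\times P$ and $Q\times Q$, let it be $(8c-3)/(2c)$ on $Q\times P$, and let it be $1$ on
\[
B\times P,\quad P\times(D_1\cup D_2),\quad(D_1\cup D_2)\times Q,\quad Q\times B,\quad B\times D_1,\quad D_1\times D_2,\quad D_2\times B.
\]
All other entries are $0$. This matrix is oriented. The columns of $D_1$ and the rows of $D_2$ have relative sum $1-4c/3\ge c$, and all other lines have relative sum exactly $c$.

Let $(a,b)$ take the values $(p,q)$, $(q,p)$, $(\beta,\beta)$, $(y,z)$, $(z,y)$ on $P,Q,B,D_1,D_2$, respectively. Then
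\[
g(c)\le\Phi_A(a,b)=\frac{4c^2p(q+y+z)+6c(1-2c)\beta(2q+z)+c^2y^2+2c(8c-3)q^2}{9\,(pq)^{4c/3}\,\beta^{2-4c}\,(yz)^{2c/3}}.
\]
For $c=0.38$ and $(p,q,\beta,y,z)=(90,13,104,19,10)$ this is less than $0.379$. For $c=3/8$ and $(p,q,\beta,y,z)=(2500,9,3200,16,7)$ it is less than $0.3625$. The expression is continuous in $c$, so both bounds follow.
\end{proof}

\section{Concluding remarks and open problems}

Our argument loses information in \eqref{eq:compare}, where the worst case of Lemma~\ref{lem:arcs} is used for every pair of level sets separately. One oriented graph need not attain all these worst cases at once, and we do not expect the constant $5/12$ to be optimal.

\begin{question}
What is the value of $c^*$, and what is $f(c)$ for $3/8<c<c^*$?
\end{question}

The construction in Section~\ref{sec:proof} shows why \eqref{eq:random} fails near the threshold. At $c=3/8$ the arcs from $D_1$ to $D_2$ are needed for the semidegree condition, but no Hamilton cycle can use them. The remaining arcs have density exactly $3/8$ and are distributed irregularly, which costs an exponential factor. Optimising the vectors $a,b$ gives the constant below, and we believe that this example is extremal.

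\begin{conjecture}
We have $\displaystyle\lim_{c\downarrow3/8}f(c)=\Bigl(\frac{71+17\sqrt{17}}{8192}\Bigr)^{1/4}=0.3622\ldots$
\end{conjecture}

\end{document}
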